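# The quadratic lower bound on determinantal complexity by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the determinantal complexity of $x_1^n+\dots+x_n^n$ over $\mathbb C$ is $\Omega(n^2)$. The proofs of Sheshadri and of Kumar and Volk rest on the multihomogeneous Bézout theorem. Ours uses no form of Bézout's theorem and no other algebraic geometry. From a representation of size $m$ we build a square matrix with $(n-2)!$ rows. A telescoping identity shows that it is diagonal and invertible. The Cauchy–Binet formula shows that its rank is at most $4^{n-3}\binom{2m}{n-3}$.

## 1. Introduction

An *affine matrix* is a square matrix whose entries are complex polynomials of degree at most one. The *determinantal complexity* of a polynomial $F$ is the least size of an affine matrix with determinant $F$.

**Theorem 1.** *Let $n\ge 4$. If $M$ is an $m\times m$ affine matrix with $\det M=x_1^n+\dots+x_n^n$, then*
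$$m\ \ge\ \frac{(n-3)^2}{8e^2}.$$

### Previous results

Kumar and Volk [KV21] proved the lower bound $1.5n-3$. The first quadratic bound is due to Sheshadri [S26a]. The best bound I know of is his $(n-1)^2/(4e)$, which also holds for border complexity [S26a, S26b, S26c]. The order $n^2$ is optimal. Kumar and Volk [KV26] gave a short proof of the $\Omega(n^2)$ bound, and Sheshadri [S26b] then gave a short proof that includes the border case. The recent preprint [X26] studies other lower-bound techniques. Its full text was not available to me, and I make no comparison with it.

The simplest earlier proofs I know of, [KV26] and [S26b], follow the same plan. They adjoin left and right kernel vectors of $M$ as $2m$ new unknowns, normalize them, and remove a redundant equation. They show that the resulting polynomial system has many isolated solutions. The decisive upper bound on the number of these solutions comes from the multihomogeneous Bézout theorem, which is quoted without proof.

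### What is new

The contribution is the proof, which occupies Section 2. It replaces both the auxiliary polynomial system and Bézout's theorem by one rank computation. Besides differentiation and basic facts about rank, it uses only Laplace expansion, the Cauchy–Binet formula, and the identity
$$\det(A+pq^T)=\det A\cdot(1+q^TA^{-1}p) \tag{1}$$
for an invertible matrix $A$ and column vectors $p,q$.

Section 3 is not needed for Theorem 1. It shows that a small change gives the bound $(n-1)(d-1)/(8e)$ for power sums of any degree $d$, even for border complexity. This is half the bound of [S26b]; I claim no improvement in the constant.

### Sources of the ideas

Counting points defined by conditions on the gradient goes back to Strassen [St73] and Baur and Strassen [BS83]. Our points are a subset of those in [KV26]. The passage from a determinant to a rational function is a form of the Schur complement step in [S26a, S26c]. Hessians were introduced into this subject by Mignon and Ressayre [MR04], and our main object is a two-point version of the Hessian. Its determinant is a multivariate *Bezoutian*, and it is classical that Bezoutians vanish on pairs of distinct solutions (see [BCRS96]). Bounding the size of a set by the rank of a diagonal matrix of determinants follows Lovász's proof of Bollobás's theorem [L77].

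The new observation is that the inverse of an affine matrix yields an explicit Bezoutian of low rank. No result from the papers above is used in the proofs.

## 2. The proof

Call $a$ a *nondegenerate critical point* of a function $g$ if $\nabla g(a)=0$ and the matrix $\operatorname{Hess}g(a)=(\partial_i\partial_jg(a))_{i,j}$ is invertible.

### The inverse of a small matrix has few critical points

**Lemma 2.** *Let $A(x)=A_0+x_1A_1+\dots+x_NA_N$ be an $m\times m$ affine matrix with $\det A\not\equiv0$. Let $p,q\in\mathbb C^m$ and $g(x)=q^TA(x)^{-1}p$. If $S$ is a finite set of nondegenerate critical points of $g$ at which $A$ is invertible, then*
$$|S|\le 4^N\binom{2m}{N}.$$

*Proof.* Write $R_x=A(x)^{-1}$. For $a,b\in S$, define the $N\times N$ matrix $H(a,b)$ by
$$H(a,b)_{ij}=q^TR_aA_iR_aA_jR_b\,p\;+\;q^TR_aA_jR_bA_iR_b\,p. \tag{2}$$
We compute the rank of the $|S|\times|S|$ matrix $K=\big(\det H(a,b)\big)_{a,b\in S}$ in two ways.

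**The rank of $K$ is $|S|$.** Since $\partial_iR_x=-R_xA_iR_x$, we have
$$\partial_ig(x)=-q^TR_xA_iR_x\,p.$$
Differentiating again gives $\operatorname{Hess}g(a)=H(a,a)$. So the diagonal entries of $K$ are nonzero.

Next,
$$\sum_j(b_j-a_j)\,R_aA_jR_b=R_a\big(A(b)-A(a)\big)R_b=R_a-R_b. \tag{3}$$
Both terms of (2) contain the factor $R_aA_jR_b$. Hence
$$
\begin{aligned}
\sum_jH(a,b)_{ij}\,(b_j-a_j)
&=q^TR_aA_i(R_a-R_b)\,p+q^T(R_a-R_b)A_iR_b\,p\\
&=q^TR_aA_iR_a\,p-q^TR_bA_iR_b\,p\\
&=\partial_ig(b)-\partial_ig(a)=0.
\end{aligned}\tag{4}
$$
If $a\ne b$, the nonzero vector $b-a$ therefore lies in the kernel of $H(a,b)$. So the off-diagonal entries of $K$ are zero.

**The rank of $K$ is at most $4^N\binom{2m}{N}$.** By (2), $H(a,b)=YZ^T$, where $Y$ and $Z$ are the $N\times2m$ matrices with rows
$$Y_i=\big(\,q^TR_aA_iR_a\ \big|\ (R_bA_iR_b\,p)^T\,\big),\qquad
Z_j=\big(\,(A_jR_b\,p)^T\ \big|\ q^TR_aA_j\,\big). \tag{5}$$
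Every column of $Y$ or $Z$ depends only on $a$ or only on $b$. By Cauchy–Binet,
$$\det H(a,b)=\sum_{I\subseteq\{1,\dots,2m\},\ |I|=N}\det Y[I]\,\det Z[I],$$
where $[I]$ selects the columns in $I$.

Take the Laplace expansion of $\det Y[I]$ along the set of its columns that depend on $a$. If there are $k$ such columns, this writes $\det Y[I]$ as a sum of $\binom Nk\le2^N$ products of the form $\alpha(a)\beta(b)$. The same argument applies to $\det Z[I]$. Thus $\det H(a,b)$ is a sum of at most $4^N\binom{2m}{N}$ such products. Each product contributes a matrix of rank at most one to $K$. ∎

### The power sum has many critical points

*Proof of Theorem 1.* Let $F=x_1^n+\dots+x_n^n=\det M$. Put $N=n-3$ and $y=-1-x_1-\dots-x_N$. Consider the restriction
$$B(x)=M(x_1,\dots,x_N,y,1,0),\qquad f(x)=\det B(x)=x_1^n+\dots+x_N^n+y^n+1.$$

**Step 1: the points.** There are $N+1$ roots of $t^{n-1}=1$ other than $1$, and their sum is $-1$. Each ordering $(a_1,\dots,a_{N+1})$ of these roots gives a point $a=(a_1,\dots,a_N)$ with $y(a)=a_{N+1}$. Let $S$ be the set of these $(N+1)!$ points. Since $a_i^{n-1}=1$, every $a\in S$ satisfies
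$$f(a)=a_1+\dots+a_{N+1}+1=0,\qquad
\partial_if(a)=n\big(a_i^{n-1}-a_{N+1}^{n-1}\big)=0.$$
Moreover, with $\mathbf 1$ the all-ones vector,
$$\frac{\operatorname{Hess}f(a)}{n(n-1)}=\operatorname{diag}\Big(\frac1{a_1},\dots,\frac1{a_N}\Big)+\frac1{a_{N+1}}\mathbf 1\mathbf 1^T.$$
By (1), this matrix has determinant $(a_1+\dots+a_{N+1})/(a_1\cdots a_{N+1})\ne0$. So every point of $S$ is both a zero and a nondegenerate critical point of $f$.

**Step 2: from the determinant to an inverse.** Let $a\in S$. At the point $(a_1,\dots,a_{N+1},1,0)$ we have $F=0$ and $\partial_{n-1}F=n\neq0$. By the chain rule, this derivative is a linear combination of the $(m-1)\times(m-1)$ minors of $B(a)$. Hence $B(a)$ has rank exactly $m-1$.

Finitely many hyperplanes do not cover $\mathbb C^m$. So we can choose $p$ outside the column spaces, and $q^T$ outside the row spaces, of all the matrices $B(a)$ with $a\in S$. Put
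$$A(x)=B(x)+pq^T.$$
Then $A(a)$ is invertible for every $a\in S$. Indeed, if $B(a)w+(q^Tw)p=0$, the choice of $p$ forces $q^Tw=0$ and $B(a)w=0$. The choice of $q$ then forces $w=0$.

Applying (1) to $B=A-pq^T$ gives
$$g(x):=q^TA(x)^{-1}p=1-\frac{f(x)}{\det A(x)}. \tag{6}$$
At $a\in S$ both $f$ and $\nabla f$ vanish. The product rule therefore gives $\nabla g(a)=0$ and $\operatorname{Hess}g(a)=-\operatorname{Hess}f(a)/\det A(a)$. So $S$ consists of nondegenerate critical points of $g$.

**Step 3: the count.** By Lemma 2,
$$N!\ \le\ |S|\ \le\ 4^N\binom{2m}{N}\ \le\ \frac{(8m)^N}{N!}.$$
Since $N!\ge(N/e)^N$, we conclude that $8m\ge(N/e)^2$. ∎

The proof is purely algebraic. After passing to the algebraic closure, it applies unchanged over any field whose characteristic does not divide $n(n-1)$.

## 3. Supplement: all degrees, and border complexity

**Theorem 3.** *Let $n\ge3$ and $d\ge2$. If $x_1^d+\dots+x_n^d$ is a coefficientwise limit of determinants of $m\times m$ affine matrices, then $m\ge(n-1)(d-1)/(8e)$.*

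Following [S26b], we count simple solutions of a square system, because these survive perturbation. For $f\in\mathbb C[x_0,\dots,x_N]$, call $a\in\mathbb C^{N+1}$ *good* if the map $(f,\partial_1f,\dots,\partial_Nf)$ vanishes at $a$ and has invertible Jacobian there. At a zero of this map the Jacobian is block triangular, with determinant
$$\partial_0f(a)\cdot\det\big(\partial_i\partial_jf(a)\big)_{1\le i,j\le N}. \tag{7}$$

**Lemma 4.** *If $f=\det B$ for an $m\times m$ affine matrix $B$, then $f$ has at most $4^{N+1}\binom{2m}{N+1}$ good points.*

*Proof.* Let $S$ be a nonempty finite set of good points. On $S$ we have $f=0$ and $\partial_0f\ne0$, so $B$ has rank $m-1$ there. Choose $p,q,A,g$ as in Step 2, and now write $A_j=\partial_jA$ for $0\le j\le N$. By (6), at every $a\in S$ we have
$$g(a)=1,\qquad \partial_0g(a)\ne0,\qquad \partial_1g(a)=\dots=\partial_Ng(a)=0,$$
and $(\partial_i\partial_jg(a))_{1\le i,j\le N}$ is invertible.

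Define the rows $Y_1,\dots,Y_N$ and $Z_0,\dots,Z_N$ by (5). Add the row $Y_0=(-q^TR_a\mid0)$, and let $H(a,b)=YZ^T$. Thus $H(a,b)_{0j}=-q^TR_aA_jR_b\,p$, and the other rows are given by (2).

The matrix $H(a,a)$ is the Jacobian of $(g,\partial_1g,\dots,\partial_Ng)$ at $a$, so it is invertible. Coordinate $0$ of $H(a,b)(b-a)$ equals $g(b)-g(a)=0$ by (3), and the other coordinates vanish by (4). Hence $(\det H(a,b))_{a,b\in S}$ is diagonal and invertible.

Each column of $Y$ or $Z$ still depends on only one of $a$ and $b$. So the rank estimate in Lemma 2 applies with $N+1$ in place of $N$. ∎

*Proof of Theorem 3.* Put $N=n-2$, $c=1/n$ and $y=1-c(x_1+\dots+x_N)$. By substitution,
$$f=x_0^d+x_1^d+\dots+x_N^d+y^d$$
is also a limit of determinants of $m\times m$ affine matrices.

Choose any $r_1,\dots,r_N$ with $r_i^{d-1}=c$, and put $s=1+c\sum_ir_i$. Since $|r_i|<1$ and $cN<1$, we have $s\ne0$. Set $x_i=r_i/s$ for $1\le i\le N$. Then $y=1/s$, and
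$$\partial_if=d\,(x_i^{d-1}-cy^{d-1})=0\quad(1\le i\le N),\qquad f=x_0^d+s^{1-d}.$$
So there are $d$ values of $x_0$ with $f=0$, and $\partial_0f\neq0$ at each of them. Also,
$$(\partial_i\partial_jf)_{1\le i,j\le N}=d(d-1)\,c\,s^{2-d}\Big(\operatorname{diag}(1/r_1,\dots,1/r_N)+c\,\mathbf 1\mathbf 1^T\Big).$$
By (1), the matrix in parentheses has determinant $s/(r_1\cdots r_N)\ne0$. By (7), all these points are good. Different choices of the $r_i$ give different points, since $r_i=x_i/y$. Thus $f$ has at least $d(d-1)^N$ good points.

By the implicit function theorem, every polynomial of degree at most $\max(m,d)$ sufficiently close to $f$ has at least as many good points. One such polynomial is the determinant of an $m\times m$ affine matrix. Lemma 4 now gives
$$(d-1)^{n-1}\le d(d-1)^{n-2}\le4^{n-1}\binom{2m}{n-1}\le\Big(\frac{8em}{n-1}\Big)^{n-1}.$$
Taking $(n-1)$st roots proves the theorem. ∎
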